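\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,stmaryrd,bm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dph}{\partial_\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Hp}{\prescript{1}{}{\mathcal{H}}}
\newcommand{\la}{\langle\lambda\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
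\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The Stokes equations on a wedge with Navier slip]{A short proof of well-posedness for the Stokes equations on a wedge with Navier-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer on well-posedness and higher regularity of the stationary Stokes equations on an infinite wedge with Navier slip, with constants independent of the opening angle.

The weight is placed on the stream function instead of the velocity. The resulting bilinear form is the sum of a nonnegative boundary term and a bulk term with an explicit symbol, from which coercivity can be read off. Higher regularity and the expansion at the tip both follow from one energy estimate on an interval. A short additional argument removes the original smallness condition on the product of the weight exponent and the angle.
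\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\Omega=\{(r\cos\ph,r\sin\ph): r>0,\ 0<\ph<\theta\}$ be a wedge of opening $\theta\in(0,\pi)$, and let $\partial\Omega'=\partial\Omega\setminus\{0\}$. This note concerns the Stokes system
\begin{equation}\label{eq:stokes}
\begin{aligned}
-\Delta\vu+\nabla p&=\vf &&\text{in }\Omega,\\
\div\vu&=0&&\text{in }\Omega,\\
\vu\cdot\vn&=0&&\text{on }\partial\Omega',\\
\vu\cdot\bm\tau+\partial_\vn(\vu\cdot\bm\tau)&=0&&\text{on }\partial\Omega'
\end{aligned}
\end{equation}
for a velocity $\vu$ and a pressure $p$ driven by a force $\vf$. Here $\vn$ is the outer unit normal and $\bm\tau$ a unit tangent. The viscosity and the slip length have been scaled to one. We identify vector fields with their polar components, $\vu=(u_r,u_\ph)$. The boundary conditions then read $u_\ph=0$ and $u_r\pm r^{-1}\dph u_r=0$, with the upper sign at $\ph=\theta$ and the lower sign at $\ph=0$.

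\subsection{Motivation}
Slip is a standard remedy for the infinite dissipation that Huh and Scriven \cite{HS} found at a moving contact line, and \eqref{eq:stokes} is a model problem on a fixed domain for such flows. Scaling-invariant problems on a wedge are solved by the Mellin transform, following Kondrat'ev \cite{Kon}; see \cite{KMR}. The two terms of the Navier condition scale differently, and neither dominates on the whole wedge. So this theory does not apply directly.

Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer \cite{B} proved that \eqref{eq:stokes} is well posed in Sobolev spaces with weight $r^{-2\alpha}$ when $|\alpha\theta|$ is small. Multiplying a velocity by this weight destroys incompressibility, and they restore it with the Helmholtz projection. This requires commutator estimates, two further bilinear forms of second order, and an auxiliary problem showing that there are enough test functions \cite[Sections 4--8]{B}. They obtain higher regularity from estimates on the Green's function of the free-slip problem \cite[Section 9 and Appendix C]{B}.

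We know of no other proof of that theorem. Auxiliary test function problems are also used in the later papers \cite{Bheat}, on the heat equation with a Robin condition, and \cite{GKLMS}, on Stokes flow with a moving contact point. K\"ohne, Saal and Westermann \cite{KSW} treat the instationary Stokes system on a wedge as a perturbation of perfect slip, on a finite time interval and with a friction coefficient that vanishes at the tip.

Our proof rests on two observations. First, if $\vu=\nabla^\perp\psi$ with $\psi=0$ on $\partial\Omega'$, then $\nabla^\perp(r^{-2\alpha}\psi)$ is already an admissible test field. With this choice the boundary term is exactly $\int_{\partial\Omega'}r^{-2\alpha}u_r^2$. Only the bulk term has to be estimated, and it is scaling invariant. Second, the free-slip problem splits into a Dirichlet problem for the vorticity and one for $\psi$. The energy estimate for these two problems is uniform in $\theta$, so no Green's function is needed.

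Several other ingredients are borrowed. From \cite{B} we keep the function spaces, the splitting into a polynomial and a regular problem, the recursion for the polynomial coefficients, and the idea of gaining regularity by treating the friction term as free-slip data. We use none of the results of \cite{B}. Reading Navier slip as a Dirichlet condition on the vorticity is familiar from the theory of the inviscid limit \cite{CMR}. Weighted positivity of $\Delta^2$, proved in logarithmic variables, is a method of Maz'ya; see for instance \cite{MM}. Norms depending on the Mellin parameter go back to \cite{AV}. In Section \ref{sec:all} we compose the test function with an isomorphism, a device known as $T$-coercivity \cite{BCZ}; it corrects a phase, much as multipliers do in stability theory \cite{ZF}.

\subsection{Weighted Sobolev spaces and main result}
The following spaces are those of \cite[Section 1.2]{B}. For $\alpha\in\RR\setminus\ZZ$ and an integer $k\geq0$ put
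\[
\llbracket u\rrbracket_{k,\alpha}^2=\sum_{j+\ell=k}\int_0^\theta\!\!\int_0^\infty r^{-2\alpha-2k}|(r\partial_r)^j\dph^\ell u|^2\,r\dd r\dd\ph,\qquad
|u|_\alpha^2=\sum_{\vartheta\in\{0,\theta\}}\int_0^\infty r^{-2\alpha}|u(r,\vartheta)|^2\dd r.
\]
The spaces $\Hp^k_\alpha$ and $\mathscr Z^k_\alpha$ are the completions of $C_c^\infty(\overline\Omega\setminus\{0\})$ under
\[
\|p\|_{\Hp^k_\alpha}=\Big(\sum_{\ell=1}^k\llbracket p\rrbracket_{\ell,\alpha}^2\Big)^{1/2},\qquad
\|\vf\|_{\mathscr Z^k_\alpha}=\llbracket\vf\rrbracket_{0,\alpha-1}+\Big(\sum_{\ell=0}^k\llbracket\vf\rrbracket_{\ell,\alpha}^2\Big)^{1/2}.
\]
Let $C^\infty_{c,\sigma}$ consist of the divergence-free fields in $C_c^\infty(\overline\Omega\setminus\{0\})$ with $u_\ph=0$ on $\partial\Omega'$. Its completion under $(\|\vu\|^2_{\Hp^k_\alpha}+|u_r|_\alpha^2)^{1/2}$ is $\mathscr H^k_\alpha$.

Expansions at the tip are taken from the space $\PP_{k,\ell}$ of sums $\sum_{j=0}^ka^{(j)}(\ph)r^j$, with norm $(\sum_j\|a^{(j)}\|^2_{H^\ell(0,\theta)})^{1/2}$. For $k<0$ this space is $\{0\}$. Fix a smooth function $\zeta(r)\in[0,1]$ with $\zeta=1$ for $r\le1$ and $\zeta=0$ for $r\geq2$, and write $\nabla^\perp=(-r^{-1}\dph,\partial_r)$. Given an integer $M\geq0$, set
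\[
n=\lfloor M+\alpha+1\rfloor
\]
and define
\begin{align*}
X^{M+2}_\alpha&=\{\nabla^\perp(\zeta P_\psi)+\vu_1:\ P_\vu\in\PP_{n,M+2},\ \vu_1\in\mathscr H^{M+2}_\alpha\},\\
Y^{M+1}_\alpha&=\{\zeta P_p+p_1:\ P_p\in\PP_{n-1,M+1},\ P_p|_{r=0}=0\text{ if }\alpha>0,\ p_1\in\Hp^{M+1}_\alpha\},\\
Z^M_\alpha&=\{\zeta P_\vf+\vf_1:\ P_\vf\in\PP_{n-2,M},\ \vf_1\in\mathscr Z^M_\alpha\}.
\end{align*}
In the first line $P_\vu=\sum_j\vu^{(j)}r^j$ is divergence free and equals $\nabla^\perp P_\psi$, where
\[
P_\psi=-\sum_{j=0}^n r^{j+1}\int_0^\ph u_r^{(j)}(\tilde\ph)\dd\tilde\ph.
\]
The norm on $X^{M+2}_\alpha$ is $\|P_\vu\|_{\PP_{n,M+2}}+\|\vu_1\|_{\mathscr H^{M+2}_\alpha}$, and the other two norms are formed in the same way. Finally, let
\[
I_\eps=\big[-(1-\eps)\tfrac\pi\theta+1,\ (1-\eps)\tfrac\pi\theta-1\big].
\]

\begin{thm}[Well-posedness and regularity]\label{thm:main}
Let $\eps\in(0,1)$, $\theta\in(0,(1-\eps)\pi)$ and $\alpha\in I_\eps\setminus\ZZ$. Let $M\geq0$ be an integer with $M+\alpha+1\in I_\eps$. For every $\vf\in Z^M_\alpha$, problem \eqref{eq:stokes} has exactly one solution $(\vu,p)\in X^{M+2}_\alpha\times Y^{M+1}_\alpha$. It satisfies
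\begin{equation}\label{eq:main}
\|\vu\|_{X^{M+2}_\alpha}+\|p\|_{Y^{M+1}_\alpha}\le C_{\alpha,\eps,M}\|\vf\|_{Z^M_\alpha}
\end{equation}
with a constant that does not depend on $\theta$.
\end{thm}

\begin{rem}
The main theorem of \cite{B} (Theorem 1.4 and Remark 1.5 there) is this statement under the additional hypothesis $|\alpha\theta|<c$, for some $c=c(\eps)>0$. Section \ref{sec:all} serves only to remove that hypothesis. Without that section, our argument proves the original theorem with $c=\eps\pi/2$.
\end{rem}

\subsection{Outline}
Section \ref{sec:prelim} rewrites \eqref{eq:stokes} as a scalar problem on a strip. Section \ref{sec:proof} derives Theorem \ref{thm:main} from two propositions, which are proved in Sections \ref{sec:var} and \ref{sec:ode}. Appendix \ref{app} contains the routine comparison of the spaces on the wedge with those on the strip.

\section{Preliminaries}\label{sec:prelim}
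From now on $\eps,\theta,\alpha,M$ are as in Theorem \ref{thm:main}. Constants implied by $\lesssim$ and $\sim$ depend only on $\alpha,\eps,M$ and the fixed cut-off $\zeta$.

\subsection{Sine series and the Mellin transform}
We use the variable $t=\log r$ on the strip $S=\RR\times(0,\theta)$ and write $D=\partial_t=r\partial_r$. A prime denotes $\dph$. Integrals over $\partial S$ are taken with respect to $t$ and summed over both lines. The norm of $L^2(0,\theta)$ is $\|\cdot\|$.

Let $\mu_1=\pi/\theta$, and let $\mu$ range over the positive integer multiples of $\mu_1$. The assumption on $\theta$ gives
\begin{equation}\label{eq:gap}
\mu-1\geq\eps\mu.
\end{equation}
We write $y_\mu$ for the coefficients of $y\in L^2(0,\theta)$ in the orthonormal basis $\sqrt{2/\theta}\sin(\mu\ph)$. If $y\in H^1_0(0,\theta)$, then $\|y'\|^2=\sum\mu^2|y_\mu|^2$. If also $y\in H^2(0,\theta)$, then $(y'')_\mu=-\mu^2y_\mu$. Hence, for $y\in H_0^1$ and $y\in H^2\cap H^1_0$ respectively,
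\begin{equation}\label{eq:poincare}
\|y\|\le\tfrac\theta\pi\|y'\|\qquad\text{and}\qquad\|y'\|\le\tfrac\theta\pi\|y''\|.
\end{equation}

Let $W^k_\beta$ be the space of functions on $S$ with
\[
\|w\|_{W^k_\beta}^2=\sum_{j+\ell\le k}\int_Se^{-2\beta t}|D^j\dph^\ell w|^2<\infty .
\]
Multiplication by $e^{t}$ is an isomorphism from $W^k_\beta$ onto $W^k_{\beta+1}$. The Mellin transform $\hat w(\lambda)=(2\pi)^{-1/2}\int_\RR e^{-\lambda t}w\dd t$ turns $D$ into $\lambda$. By Plancherel's theorem, with $\la=1+|\lambda|$,
\begin{equation}\label{eq:plancherel}
\|w\|_{W^k_\beta}^2\sim\int_{\Re\lambda=\beta}\|\hat w(\lambda)\|_{H^k_\lambda}^2\dd\Im\lambda,\qquad\text{where }\ \|y\|_{H^k_\lambda}=\sum_{\ell=0}^k\la^{k-\ell}\|\dph^\ell y\|.
\end{equation}
Every measurable function on the line $\Re\lambda=\beta$ for which this integral is finite is the transform of an element of $W^k_\beta$.

\subsection{The stream function}
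We write velocities in the form
\[
\vu=Uw:=\nabla^\perp(rw)=(-w',(D+1)w).
\]
The spaces for $w$ and for $\vG=r^2\vf$ are
\[
V^k=\Big\{w\in\bigcap_{i=0}^kW^{i+2}_{\alpha+i}:\ w|_{\partial S}=0,\ \int_{\partial S}e^{(1-2\alpha)t}|w'|^2<\infty\Big\},\qquad
F^M=W^0_\alpha\cap\bigcap_{i=0}^MW^i_{\alpha+i+1}.
\]
They carry the natural Hilbert norms, and the norm of $V^k$ includes the boundary integral. Our test functions are $\DD=\{\phi\in C_c^\infty(\overline S):\phi|_{\partial S}=0\}$. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:spaces}
The following hold, with norm equivalences that are uniform in $\theta$.
\begin{enumerate}
\item[(i)] $\Hp^{M+1}_\alpha=\bigcap_{k=0}^MW^{k+1}_{\alpha+k}$, and $\vf\mapsto r^2\vf$ is an isomorphism from $\mathscr Z^M_\alpha$ onto $F^M$.
\item[(ii)] For $0\le k\le M+1$, the set $\DD$ is dense in $V^k$, and $U$ is an isomorphism from $V^k$ onto $\mathscr H^{k+1}_\alpha$.
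\end{enumerate}
\end{lem}

Put $L_\pm=(D\pm1)^2+\dph^2$ and $\omega=L_+w$. Then $\Delta(rw)=r^{-1}\omega$, so that
\[
\Delta Uw=\nabla^\perp(r^{-1}\omega)=r^{-2}(-\omega',(D-1)\omega).
\]
The momentum equation $-\Delta Uw+\nabla p=r^{-2}\vG$ therefore reads
\begin{equation}\label{eq:momentum}
(Dp,p')=\vE:=e^{-t}\big(G_r-\omega',\ G_\ph+(D-1)\omega\big).
\end{equation}
Let $\sigma=2\ph/\theta-1$, which equals $\pm1$ on $\partial S$, and consider the problem
\begin{equation}\label{eq:scalar}
L_-L_+w=G_r'-(D-1)G_\ph\ \text{ in }S,\qquad w=0,\quad w''=-\sigma e^tv'\ \text{ on }\partial S.
\end{equation}
The differential equation is the compatibility condition $E_r'=DE_\ph$ for \eqref{eq:momentum}. For $v=w$, the boundary conditions say that $Uw$ satisfies those of \eqref{eq:stokes}. For prescribed $v$, they are inhomogeneous free-slip conditions. Define
\[
a(w,\phi)=\int_SL_+w\,L_+\phi,\qquad b(v,\phi)=\int_{\partial S}e^tv'\phi'.
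\]
If $w\in H^3_{\rm loc}(\overline S)$ solves \eqref{eq:scalar}, with $\vG\in L^2_{\rm loc}(\overline S)$ and $v\in H^2_{\rm loc}(\overline S)$, then
\begin{equation}\label{eq:weak}
a(w,\phi)+b(v,\phi)=\int_S\vG\cdot U\phi\qquad\text{for all }\phi\in\DD.
\end{equation}
Indeed, one integration by parts gives
\[
a(w,\phi)=\int_{\partial S}\sigma\omega\phi'-\int_S\big(\omega'\phi'+(D-1)\omega\,(D+1)\phi\big).
\]
The first term is $-b(v,\phi)$, because $\omega=w''$ on $\partial S$. The second term, with its sign, is the pairing of $L_-\omega$ with $\phi\in H^1_0(S)$. By the equation it equals $\int_S\vG\cdot U\phi$.

On the sine coefficient $w_\mu$, the operator $L_-L_+$ acts with the symbol
\begin{equation}\label{eq:symbol}
A_\mu(\lambda)=\big((\lambda-1)^2-\mu^2\big)\big((\lambda+1)^2-\mu^2\big)=\big((\mu-1)^2-\lambda^2\big)\big((\mu+1)^2-\lambda^2\big).
\end{equation}

\begin{lem}[Uniqueness for free slip]\label{lem:liouville}
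Let $w\in H^2_{\rm loc}(\overline S)$ vanish on $\partial S$ and satisfy $a(w,\phi)=0$ for all $\phi\in\DD$. If $e^{-(\mu_1-1)|t|}w\in L^2(S)$, then $w=0$.
\end{lem}
\begin{proof}
Testing with $\chi(t)\sin(\mu\ph)$ for $\chi\in C_c^\infty(\RR)$ gives $A_\mu(D)w_\mu=0$. So $w_\mu$ is a linear combination of $e^{\pm(\mu-1)t}$ and $e^{\pm(\mu+1)t}$. A nonzero combination grows at least like $e^{(\mu_1-1)|t|}$ at one end of $\RR$, which the hypothesis excludes.
\end{proof}
Since $I_\eps\subset(-\mu_1+1,\mu_1-1)$, the growth condition holds for all elements of $W^0_\beta$ with $\beta\in I_\eps$.

\section{Proof of the main result}\label{sec:proof}
We need two propositions. The first provides a variational solution and is proved in Section \ref{sec:var}. The function $h$ in it will account for the truncation of the expansion at the tip.

\begin{prop}\label{prop:var}
Let $\vG\in W^0_\alpha$ and $h\in V^0$. Exactly one $w\in V^0$ satisfies \eqref{eq:weak} with $v=w+h$, and $\|w\|_{V^0}\lesssim\|\vG\|_{W^0_\alpha}+\|h\|_{V^0}$.
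\end{prop}

The second solves the free-slip problem for a single power $r^\lambda$ and is proved in Section \ref{sec:ode}.

\begin{prop}\label{prop:ode}
Let $\Re\lambda\in I_\eps$ and $0\le k\le M$. For $\vg\in H^k(0,\theta)$ and $z\in H^{k+2}\cap H^1_0(0,\theta)$, the problem
\begin{equation}\label{eq:ode}
\begin{aligned}
\big(\dph^2+(\lambda-1)^2\big)\big(\dph^2+(\lambda+1)^2\big)y&=g_r'-(\lambda-1)g_\ph&&\text{in }(0,\theta),\\
y=0,\qquad y''&=-\sigma z'&&\text{on }\{0,\theta\}
\end{aligned}
\end{equation}
has a unique solution $y\in H^{k+3}(0,\theta)$. It depends continuously on $(\lambda,\vg,z)$ and satisfies, uniformly in $\lambda$,
\[
\|y\|_{H^{k+3}_\lambda}\lesssim\|\vg\|_{H^k_\lambda}+\|z\|_{H^{k+2}_\lambda}.
\]
\end{prop}

\subsection{The regular problem}

\begin{thm}\label{thm:regular}
Let $\vG\in F^M$ and $h\in V^M$. There are $w\in V^{M+1}$, $p_0\in\RR$ and $p_1\in\Hp^{M+1}_\alpha$ such that \eqref{eq:scalar} holds with $v=w+h$, equation \eqref{eq:momentum} holds with $p=\zeta p_0+p_1$, and
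\[
\|w\|_{V^{M+1}}+\sqrt\theta\,|p_0|+\|p_1\|_{\Hp^{M+1}_\alpha}\lesssim K:=\|\vG\|_{F^M}+\|h\|_{V^M}.
\]
Moreover, $p_0=0$ unless $\alpha<0<\alpha+M$.
\end{thm}
\begin{proof}
\emph{Step 1: the stream function.} Take $w$ from Proposition \ref{prop:var} and put $v=w+h$. Suppose that $\|w\|_{V^k}\lesssim K$ for some $0\le k\le M$, as is the case for $k=0$. Let $\beta=\alpha+k+1\in I_\eps$. Then
\[
\|\vG\|_{W^k_\beta}+\|e^tv\|_{W^{k+2}_\beta}\lesssim K.
\]
On the line $\Re\lambda=\beta$, solve \eqref{eq:ode} with $\vg=\hat\vG(\lambda)$ and $z=\widehat{e^tv}(\lambda)$, and invert the Mellin transform. By \eqref{eq:plancherel} this yields a solution $\tilde w$ of \eqref{eq:scalar}, for the given $v$, with $\|\tilde w\|_{W^{k+3}_\beta}\lesssim K$.

Both $w$ and $\tilde w$ satisfy \eqref{eq:weak} with the same $v$ and $\vG$. Lemma \ref{lem:liouville}, applied to the difference, gives $w=\tilde w$. So $w$ solves \eqref{eq:scalar} and $\|w\|_{V^{k+1}}\lesssim K$. By induction, $\|w\|_{V^{M+1}}\lesssim K$.

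\emph{Step 2: the pressure.} Now let $\beta=\alpha+k$ with $0\le k\le M$, and note that $\beta\neq0$. By Step 1, the field $\vE$ in \eqref{eq:momentum} satisfies $E_r'=DE_\ph$ and $\|\vE\|_{W^k_\beta}\lesssim K$. Set
\[
p_+=\int_{-\infty}^tE_r(s,\ph)\dd s\quad\text{if }\beta>0,\qquad p_-=-\int_t^\infty E_r(s,\ph)\dd s\quad\text{if }\beta<0.
\]
Young's inequality gives $\|p_\pm\|_{W^0_\beta}\le|\beta|^{-1}\|E_r\|_{W^0_\beta}$. On $\Re\lambda=\beta$ we have $\lambda\hat p_\pm=\hat E_r$ and $\hat E_r'=\lambda\hat E_\ph$. Hence $(Dp_\pm,p_\pm')=\vE$, and so $\|p_\pm\|_{W^{k+1}_\beta}\lesssim K$.

If $\alpha,\dots,\alpha+M$ all have the same sign, let $p_1$ be the corresponding function $p_\pm$ and let $p_0=0$. Otherwise both functions are defined, and $p_0:=p_--p_+$ is a constant with
\[
\sqrt\theta\,|p_0|=\|p_--p_+\|_{L^2((0,1)\times(0,\theta))}\lesssim K.
\]
In this case put
\[
p_1=p_--\zeta p_0=p_++(1-\zeta)p_0 .
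\]
The first expression shows that $\|p_1\|_{W^{k+1}_\beta}\lesssim K$ when $\beta<0$, and the second does so when $\beta>0$. Lemma \ref{lem:spaces}(i) completes the proof.
\end{proof}

\subsection{The polynomial problem}\label{sec:poly}
Let $P_\vf=\sum_{j=0}^{n-2}\vf^{(j)}r^j\in\PP_{n-2,M}$. If $n<2$, all functions constructed in this subsection are understood to be zero. Otherwise put $w^{(1)}=0$. For $j=2,\dots,n$ in turn, let $w^{(j)}$ solve \eqref{eq:ode} with
\[
\lambda=j\in I_\eps,\qquad k=M,\qquad\vg=\vf^{(j-2)},\qquad z=w^{(j-1)} .
\]
Set
\[
\omega^{(j)}=\big(\dph^2+(j+1)^2\big)w^{(j)},\qquad p^{(j-1)}=\frac{f_r^{(j-2)}-\dph\omega^{(j)}}{j-1}.
\]
The differential equation in \eqref{eq:ode} says that $\dph p^{(j-1)}=f_\ph^{(j-2)}+(j-1)\omega^{(j)}$. Together with Proposition \ref{prop:ode}, these formulas give
\begin{equation}\label{eq:coeff}
\|w^{(j)}\|_{H^{M+3}(0,\theta)}+\|p^{(j-1)}\|_{H^{M+1}(0,\theta)}\lesssim\|P_\vf\|_{\PP_{n-2,M}}\qquad(2\le j\le n).
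\end{equation}
They also show, by comparison with \eqref{eq:momentum}, that
\[
q=\sum_{j=2}^nw^{(j)}r^j\quad\text{and}\quad Q=\sum_{j=2}^np^{(j-1)}r^{j-1}\qquad\text{satisfy}\qquad-\Delta Uq+\nabla Q=P_\vf .
\]

Truncating at order $n$ and multiplying by $\zeta$ leaves the errors
\[
h=\zeta r^nw^{(n)},\qquad\vR=-\Delta U(\zeta q)+\nabla(\zeta Q)-\zeta P_\vf .
\]
The first one appears when the boundary conditions for the $w^{(j)}$ are summed:
\begin{equation}\label{eq:polybc}
\zeta q=0,\qquad(\zeta q)''=-\sigma e^t(\zeta q-h)'\qquad\text{on }\partial S.
\end{equation}
We claim that
\begin{equation}\label{eq:errors}
\|r^2\vR\|_{F^M}+\|h\|_{V^M}\lesssim\|P_\vf\|_{\PP_{n-2,M}}.
\end{equation}
The field $\vR$ is supported in $1\le r\le2$. It involves at most three derivatives of the $w^{(j)}$ and one of the $p^{(j-1)}$, so \eqref{eq:coeff} bounds it. The integrals over $t$ in $\|h\|_{V^M}$ converge because $n>M+\alpha$. For the boundary term, note that $\dph w^{(n)}$ has mean zero, so that $\sup|\dph w^{(n)}|\le\sqrt\theta\,\|\dph^2w^{(n)}\|$. Thus \eqref{eq:coeff} bounds $h$ as well.

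\subsection{Proof of Theorem \ref{thm:main}}
\emph{Existence.} Let $\vf=\zeta P_\vf+\vf_1$, and take $q,Q,h,\vR$ from Section \ref{sec:poly}. Apply Theorem \ref{thm:regular} to this $h$ and to $\vG=r^2(\vf_1-\vR)$, and set
\[
\vu=U(\zeta q)+Uw,\qquad p=\zeta(Q+p_0)+p_1 .
\]
Then $\div\vu=0$ and $-\Delta\vu+\nabla p=\vf$. Adding \eqref{eq:polybc} to the boundary conditions for $w$ cancels $h$, so $\vu$ satisfies the boundary conditions of \eqref{eq:stokes}.

These are decompositions as in the definitions of $X_\alpha^{M+2}$ and $Y_\alpha^{M+1}$, with $P_\psi=rq$, $P_\vu=Uq$, $\vu_1=Uw$ and $P_p=Q+p_0$. The constant $p_0$ is admissible, since $p_0\neq0$ implies $\alpha<0$ and $n\geq1$. Its norm in $\PP_{n-1,M+1}$ is $\sqrt\theta\,|p_0|$. So \eqref{eq:main} follows from \eqref{eq:coeff}, \eqref{eq:errors}, Theorem \ref{thm:regular} and Lemma \ref{lem:spaces}.

\smallskip
\emph{Uniqueness.} Let $(\vu,p)\in X^{M+2}_\alpha\times Y^{M+1}_\alpha$ solve \eqref{eq:stokes} with $\vf=0$. By Lemma \ref{lem:spaces}(ii), $\vu=U\Psi$ with
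\[
\Psi=\zeta\sum_{j=0}^ne^{jt}w^{(j)}+w,\qquad w^{(j)}\in H^{M+3}(0,\theta),\quad w\in V^{M+1}.
\]
The condition $(D+1)\Psi=u_\ph=0$ on $\partial S$ forces each $w^{(j)}$ to vanish at $0$ and $\theta$. So $\Psi$ solves \eqref{eq:scalar} with $v=\Psi$ and $\vG=0$, and \eqref{eq:weak} holds for it.

Suppose that some $w^{(j)}$ is nonzero, and take the least such $j$. We zoom in on the tip by setting $\Psi_s(t,\ph)=e^{js}\Psi(t-s,\ph)$. Then
\[
a(\Psi_s,\phi)+e^{-s}b(\Psi_s,\phi)=0\qquad\text{for all }\phi\in\DD.
\]
Since $w\in W^2_{M+\alpha+1}$ and $M+\alpha+1>n\ge j$, we have $\Psi_s\to e^{jt}w^{(j)}$ in $H^2_{\rm loc}(\overline S)$ as $s\to\infty$. Hence $a(e^{jt}w^{(j)},\phi)=0$ for all $\phi\in\DD$. As $0\le j<\mu_1-1$, Lemma \ref{lem:liouville} gives $w^{(j)}=0$, a contradiction. Therefore $\Psi=w\in V^0$, and Proposition \ref{prop:var} gives $\Psi=0$.

It follows that $p$ is constant. Every element of $Y^{M+1}_\alpha$ lies in $L^2(S\cap\{t>0\})$ if $\alpha<0$, and in $L^2(S\cap\{t<0\})$ if $\alpha>0$. So $p=0$. \qed

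\section{Construction of a variational solution}\label{sec:var}
In this section we prove Proposition \ref{prop:var}. For real-valued $w,\phi\in V^0$ put
\begin{align*}
B(w,\phi)&=a(w,e^{-2\alpha t}\phi)+b(w,e^{-2\alpha t}\phi),\\
\Lambda(\phi)&=\int_S\vG\cdot U(e^{-2\alpha t}\phi)-b(h,e^{-2\alpha t}\phi).
\end{align*}
By the Cauchy--Schwarz inequality,
\[
|B(w,\phi)|\lesssim\|w\|_{V^0}\|\phi\|_{V^0},\qquad|\Lambda(\phi)|\lesssim\big(\|\vG\|_{W^0_\alpha}+\|h\|_{V^0}\big)\|\phi\|_{V^0}.
\]
Multiplication by $e^{-2\alpha t}$ maps $\DD$ onto itself, and $\DD$ is dense in $V^0$. So \eqref{eq:weak} with $v=w+h$ is equivalent to
\begin{equation}\label{eq:LM}
B(w,\phi)=\Lambda(\phi)\qquad\text{for all }\phi\in V^0.
\end{equation}

We have $L_+(e^{-2\alpha t}\phi)=e^{-2\alpha t}\big((D+1-2\alpha)^2+\dph^2\big)\phi$. On the line $\Re\lambda=\alpha$, the complex conjugate of $\lambda+1-2\alpha$ is $1-\lambda$. Parseval's identity therefore gives
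\begin{equation}\label{eq:B}
B(w,\phi)=\sum_\mu\int_{\Re\lambda=\alpha}A_\mu(\lambda)\,\hat w_\mu\,\overline{\hat\phi_\mu}\dd\Im\lambda+\int_{\partial S}e^{(1-2\alpha)t}w'\phi',
\end{equation}
with $A_\mu$ as in \eqref{eq:symbol}. Since $\mu>1$, it also gives
\begin{equation}\label{eq:V0}
\|w\|_{V^0}^2\sim\sum_\mu\int_{\Re\lambda=\alpha}(\mu^2+|\lambda|^2)^2|\hat w_\mu|^2\dd\Im\lambda+\int_{\partial S}e^{(1-2\alpha)t}|w'|^2.
\end{equation}
The next lemma locates the two factors of $A_\mu$ in the complex plane.

\begin{lem}\label{lem:sector}
Let $\rho>0$, $\delta\in(0,1)$ and $|\Re\lambda|\le\delta\rho$. Then $|\arg(\rho^2-\lambda^2)|\le\arcsin\delta$, and $|\rho^2-\lambda^2|$ is comparable to $\rho^2+|\lambda|^2$ with constants depending only on $\delta$.
\end{lem}
\begin{proof}
With $s=\Im\lambda$, both claims follow from
\[
\Re(\rho^2-\lambda^2)\geq(1-\delta^2)\rho^2+s^2\geq2\sqrt{1-\delta^2}\,\rho|s|,\qquad|\Im(\rho^2-\lambda^2)|\le2\delta\rho|s|.\qedhere
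\]
\end{proof}

\subsection{Coercivity for \texorpdfstring{$|\alpha\theta|\le\eps\pi/2$}{small weights}}
In this case \eqref{eq:gap} gives $\mu\pm1\geq\eps\mu\geq2|\alpha|$. On $\Re\lambda=\alpha$, Lemma \ref{lem:sector} thus applies with $\delta=\frac12$ to both factors $(\mu\pm1)^2-\lambda^2$ of $A_\mu$. Hence $|\arg A_\mu|\le\pi/3$, and
\[
\Re A_\mu(\lambda)\geq\tfrac12|A_\mu(\lambda)|\gtrsim(\mu^2+|\lambda|^2)^2.
\]
Comparing \eqref{eq:B} with \eqref{eq:V0}, we obtain $B(w,w)\gtrsim\|w\|_{V^0}^2$. The Lax--Milgram theorem, applied to \eqref{eq:LM}, proves Proposition \ref{prop:var} for these $\alpha$. \qed

\subsection{Removal of the smallness condition}\label{sec:all}
For general $\alpha\in I_\eps$ the real part of $A_\mu$ can be negative. We compensate for this with the multiplier
\[
m(\lambda)=\frac{\mu_1^2-\lambda^2}{(\mu_1/\eps)^2-\lambda^2}.
\]
By Lemma \ref{lem:sector}, $|m|\sim1$ on the strip $|\Re\lambda|\le(1-\eps)\mu_1$. This strip contains the lines $\Re\lambda=\alpha$ and $\Re\lambda=\alpha-\frac12$, which correspond to the two terms of \eqref{eq:V0}.

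For $|\Re\lambda|<\rho$, the function $(\rho^2-\lambda^2)^{-1}$ is the symbol of convolution with $e^{-\rho|t|}/(2\rho)$. So each of $m$ and $1/m$ is, on the whole strip, the symbol of the identity plus a convolution in $t$ with a real kernel. Such operators commute with derivatives and with traces on $\partial S$. Thus $T=m(D)$ is an isomorphism of $V^0$, and $\|Tw\|_{V^0}\sim\|w\|_{V^0}$. By \eqref{eq:B},
\begin{equation}\label{eq:BT}
B(w,Tw)=\sum_\mu\int_{\Re\lambda=\alpha}A_\mu\overline m\,|\hat w_\mu|^2\dd\Im\lambda+\sum_{\vartheta\in\{0,\theta\}}\int_{\Re\lambda=\alpha-\frac12}\overline m\,|\widehat{w'}(\lambda,\vartheta)|^2\dd\Im\lambda.
\end{equation}

Let $\gamma_1=\arcsin(1-\eps)$ and $\gamma_2=\arcsin\eps$. Since $\arcsin x<\pi x/2$ on $(0,1)$, we have $\gamma_1+\gamma_2<\pi/2$. Fix $\lambda$ in the strip and put $\gamma(\rho)=|\arg(\rho^2-\lambda^2)|$ for $\rho>|\Re\lambda|$. The imaginary part of $\rho^2-\lambda^2$ does not depend on $\rho$. So all these arguments have the same sign, and $\gamma$ is nonincreasing. By Lemma \ref{lem:sector},
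\[
|\arg m|=\gamma(\mu_1)-\gamma(\mu_1/\eps)\le\gamma_1.
\]
On the line $\Re\lambda=\alpha$, the argument of $A_\mu\overline m$ is, up to sign,
\[
\big[\gamma(\mu-1)+\gamma(\mu_1/\eps)\big]-\big[\gamma(\mu_1)-\gamma(\mu+1)\big].
\]
Since $|\alpha|\le(1-\eps)\mu_1-1\le(1-\eps)(\mu-1)$, Lemma \ref{lem:sector} places the first bracket in $[0,\gamma_1+\gamma_2]$ and the second in $[0,\gamma_1]$. Hence $|\arg(A_\mu\overline m)|\le\gamma_1+\gamma_2$. The same lemma and \eqref{eq:gap} give $|A_\mu|\sim(\mu^2+|\lambda|^2)^2$.

Taking real parts in \eqref{eq:BT}, we conclude that $B(w,Tw)\gtrsim\|w\|^2_{V^0}$. The Lax--Milgram theorem gives a unique $w\in V^0$ with $B(w,T\phi)=\Lambda(T\phi)$ for all $\phi\in V^0$, together with the required bound. Since $T$ is onto, this problem is \eqref{eq:LM}. This proves Proposition \ref{prop:var} in general. \qed

\section{The free-slip problem}\label{sec:ode}
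\begin{proof}[Proof of Proposition \ref{prop:ode}]
Let $\kappa=\lambda\pm1$. Then $|\Re\kappa|\le1+|\Re\lambda|\le(1-\eps)\pi/\theta$. By \eqref{eq:poincare}, every complex-valued $y\in H^1_0(0,\theta)$ satisfies
\[
\Re\big(\|y'\|^2-\kappa^2\|y\|^2\big)\geq\eps\|y'\|^2+(\Im\lambda)^2\|y\|^2\gtrsim\|y\|_{H^1_\lambda}^2 .
\]
Also $|\kappa|\le\la$. Let $\xi,\eta\in L^2(0,\theta)$ and $d\in H^1(0,\theta)$. By the Lax--Milgram theorem, the Dirichlet problem $y''+\kappa^2y=\xi'+\eta$, $y-d\in H^1_0$, has a unique solution, and
\begin{equation}\label{eq:dirichlet}
\|y\|_{H^1_\lambda}\lesssim\|\xi\|+\la^{-1}\|\eta\|+\|d\|_{H^1_\lambda}.
\end{equation}

Problem \eqref{eq:ode} is equivalent to two such problems, solved one after the other:
\begin{equation}\label{eq:split}
\begin{aligned}
\omega''+(\lambda-1)^2\omega&=g_r'-(\lambda-1)g_\ph,\qquad&\omega+\sigma z'&\in H^1_0,\\
y''+(\lambda+1)^2y&=\omega,&y&\in H^1_0.
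\end{aligned}
\end{equation}
The derivative $\sigma'=2/\theta$ is large for small angles, but \eqref{eq:poincare} gives $\|\sigma'z'\|\le\frac2\pi\|z''\|$. Hence $\|\sigma z'\|_{H^1_\lambda}\le2\|z\|_{H^2_\lambda}$. Two applications of \eqref{eq:dirichlet} now yield
\[
\la^2\|y\|_{H^1_\lambda}\lesssim\|\omega\|_{H^1_\lambda}\lesssim\|\vg\|+\|z\|_{H^2_\lambda}.
\]
Let $K=\|\vg\|_{H^k_\lambda}+\|z\|_{H^{k+2}_\lambda}$. Multiplying by $\la^k$, we obtain the cases $\ell=0,1$ of
\[
\la^{k+1-\ell}\|\dph^\ell\omega\|\lesssim K\quad(\ell\le k+1),\qquad\la^{k+3-\ell}\|\dph^\ell y\|\lesssim K\quad(\ell\le k+3).
\]
The other cases follow by induction on $\ell$, first for $\omega$ and then for $y$, from
\begin{align*}
\dph^\ell\omega&=\dph^{\ell-1}g_r-(\lambda-1)\dph^{\ell-2}g_\ph-(\lambda-1)^2\dph^{\ell-2}\omega,\\
\dph^\ell y&=\dph^{\ell-2}\omega-(\lambda+1)^2\dph^{\ell-2}y.
\end{align*}
This proves the estimate. The operators in \eqref{eq:split} are invertible and polynomial in $\lambda$, so the solution depends continuously on $(\lambda,\vg,z)$.
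\end{proof}

\appendix
\section{Weighted Sobolev spaces on the strip}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:spaces}]
\emph{Norms.} Let $\beta=\alpha+\ell-1$, which is nonzero. In the variable $t$, the quantity $\llbracket u\rrbracket_{\ell,\alpha}^2$ is the part of $\|u\|_{W^\ell_\beta}^2$ with exactly $\ell$ derivatives. Since $|\lambda|\geq|\beta|$ on $\Re\lambda=\beta$, Plancherel's theorem gives Hardy's inequality $|\beta|\|u\|_{W^0_\beta}\le\|Du\|_{W^0_\beta}$. Hence
\[
\llbracket u\rrbracket_{\ell,\alpha}\sim\|u\|_{W^\ell_{\alpha+\ell-1}}\qquad\text{for }u\in C_c^\infty(\overline S).
\]
Together with $\llbracket\vf\rrbracket_{0,\alpha-1}=\|r^2\vf\|_{W^0_\alpha}$, this gives the equivalences in (i) on $C_c^\infty(\overline S)$.

Clearly $U\DD\subset C^\infty_{c,\sigma}$. Conversely, let $\vu\in C^\infty_{c,\sigma}$ and put $w=-\int_0^\ph u_r\dd\tilde\ph$. From $(D+1)u_r+u_\ph'=0$ and $u_\ph|_{\ph=0}=0$ we get $(D+1)w=u_\ph$, that is, $Uw=\vu$. The trace of $w$ at $\ph=\theta$ has compact support and is annihilated by $D+1$, so it vanishes. Thus $U\DD=C^\infty_{c,\sigma}$.

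For $w\in\DD$ and $\vu=Uw$ we have $w'=-u_r$ and $Dw=u_\ph-w$, and \eqref{eq:poincare} gives $\|w\|_{W^0_\beta}\le\|u_r\|_{W^0_\beta}$ for every weight $\beta$. By induction on $\ell$, $\|w\|_{W^{\ell+1}_\beta}\sim\|\vu\|_{W^\ell_\beta}$. Moreover, $|u_r|_\alpha^2=\int_{\partial S}e^{(1-2\alpha)t}|w'|^2$. Hence $\|Uw\|_{\mathscr H^{k+1}_\alpha}\sim\|w\|_{V^k}$ on $\DD$.

\emph{Density.} It remains to show that $\DD$ is dense in $V^k$, and that $C_c^\infty(\overline S)$ is dense in $F^M$ and in $\bigcap_{k=0}^M W^{k+1}_{\alpha+k}$. Let $w$ belong to one of these spaces, and let $N$ be the highest order of derivative in its norm. Put $H=H^N\cap H^1_0(0,\theta)$ in the case of $V^k$, and $H=H^N(0,\theta)$ otherwise.

Let $\chi\in C_c^\infty(\RR)$ equal $1$ near $0$. By dominated convergence, $\chi(t/R)w\to w$ as $R\to\infty$. So we may assume that $w$ has compact support. For functions supported in a fixed compact set it suffices to approximate in $H^N(S)$; the trace theorem takes care of the boundary term in $V^k$. After mollifying in $t$, we may assume that $w\in C_c^\infty(\RR;H)$.

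The polynomials in $\ph$ that lie in $H$ are dense in $H$: approximate by arbitrary polynomials and, if necessary, subtract the affine interpolant of the end values. Let $\Pi_i$ be the orthogonal projection of $H$ onto those of degree at most $i$. Then $\Pi_iw$ lies in the required class of test functions, and $\Pi_iw\to w$ in $H^N(\RR;H)\subset H^N(S)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} M.~S. Agranovich and M.~I. Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys \textbf{19} (1964), no.~3, 53--157.

\bibitem{BCZ} A.-S. Bonnet-Ben Dhia, P. Ciarlet Jr. and C.~M. Zw\"olf, \emph{Time harmonic wave diffraction problems in materials with sign-shifting coefficients}, J. Comput. Appl. Math. \textbf{234} (2010), 1912--1919.

\bibitem{B} M. Bravin, M.~V. Gnann, H. Kn\"upfer, N. Masmoudi, F.~B. Roodenburg and J. Sauer, \emph{Well-posedness of the Stokes equations on a wedge with Navier-slip boundary conditions}, J. Math. Soc. Japan; arXiv:2407.15517. Numbering refers to the arXiv version.

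\bibitem{Bheat} M. Bravin, M.~V. Gnann, H. Kn\"upfer, N. Masmoudi, F.~B. Roodenburg and J. Sauer, \emph{Well-posedness and regularity of the heat equation with Robin boundary conditions in the two-dimensional wedge}, arXiv:2411.04651.

\bibitem{CMR} T. Clopeau, A. Mikeli\'c and R. Robert, \emph{On the vanishing viscosity limit for the 2D incompressible Navier--Stokes equations with the friction type boundary conditions}, Nonlinearity \textbf{11} (1998), 1625--1636.

\bibitem{GKLMS} M.~V. Gnann, H. Kn\"upfer, K.~M. Lam, N. Masmoudi and J. Sauer, \emph{Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip}, arXiv:2611.22008.

\bibitem{HS} C. Huh and L.~E. Scriven, \emph{Hydrodynamic model of steady movement of a solid/liquid/fluid contact line}, J. Colloid Interface Sci. \textbf{35} (1971), 85--101.

\bibitem{KSW} M. K\"ohne, J. Saal and L. Westermann, \emph{Optimal regularity for the Stokes equations on a 2D wedge domain subject to Navier boundary conditions}, arXiv:2410.24063.

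\bibitem{Kon} V.~A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 209--292.

\bibitem{KMR} V.~A. Kozlov, V.~G. Maz'ya and J. Rossmann, \emph{Elliptic boundary value problems in domains with point singularities}, Math. Surveys Monogr. 52, Amer. Math. Soc., 1997.

\bibitem{MM} S. Mayboroda and V. Maz'ya, \emph{Boundedness of the gradient of a solution and Wiener test of order one for the biharmonic equation}, Invent. Math. \textbf{175} (2009), 287--334.

\bibitem{ZF} G. Zames and P.~L. Falb, \emph{Stability conditions for systems with monotone and slope-restricted nonlinearities}, SIAM J. Control \textbf{6} (1968), 89--108.
\end{thebibliography}
\end{document}
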